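\documentclass[floatfix]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Rigorous low-temperature phase diagram of the ferromagnetic spin-1 Blume-Capel model in a transverse crystal field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The square-lattice spin-1 Blume-Capel model with longitudinal and transverse crystal fields is studied without any effective-field approximation. For every transverse field we prove that the quadrupole moment jumps below an explicit temperature. The jump is located by the free energy of the transverse Ising model, up to an exponentially small error. The model has no ferromagnetic order at any temperature once the transverse anisotropy reaches twice the Ising critical field. Below this threshold, except possibly for countably many fields, the magnetization also jumps at low temperature. With the same exception, the first-order line is perpendicular to the anisotropy axis. A Lee-Yang theorem limits the extent of this line. These results correct the effective-field phase diagram in the plane of temperature and transverse anisotropy.
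\end{abstract}

\maketitle

\section{Introduction}

Phase diagrams of quantum spin models are often drawn by keeping a few spins and replacing their surroundings by an effective field. The Weiss and Bethe schemes are of this kind, as is the effective correlated mean-field (ECMF) technique of Viana \textit{et al.} \cite{Viana}. Such schemes come with no error bound, so they cannot decide whether a transition belongs to the model or to the approximation.

The Blume-Capel (BC) model \cite{BC} is a standard test for these methods. With a transverse crystal field and a magnetic field $h$, its Hamiltonian is
\begin{equation}
\mathcal{H}=-\sum_{\langle ij\rangle}S_i^zS_j^z+\sum_j\left[-d_x(S_j^x)^2+d_z(S_j^z)^2-hS_j^z\right],  \label{H}
\end{equation}
where the spins have $S=1$ and the first sum runs over the bonds of the square lattice. Energies and the temperature $t=1/\beta$ are measured in units of the exchange $J$.

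For $d_x=0$ the model is classical. Its low-temperature first-order line is described by Pirogov-Sinai theory \cite{BS}, and Gunaratnam \textit{et al.} \cite{GKP} proved that it has a tricritical point. Chayes \textit{et al.} \cite{CSZ} proved first-order transitions in related classical magnets with annealed vacancies.

Much less is known for $d_x\neq0$. Oitmaa and von Brasch \cite{Oitmaa} located the quantum critical point at $d_z=0$ by a mapping onto the spin-1/2 transverse Ising model. Yang \textit{et al.} \cite{Yang} solved the chain. On the square lattice at $t>0$, the studies known to us use mean-field, pair or effective-field approximations \cite{Viana,approx}. Quantum Pirogov-Sinai theory \cite{QPS} is rigorous, but it requires a weak quantum perturbation of a classical system.

The ECMF study reached two main conclusions. For $d_x=0$ it gave a first-order line perpendicular to the anisotropy axis. For $d_z=0$ it gave two tricritical points and a quantum transition near $d_x=11$.

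The aim of this work is to obtain the low-temperature diagram rigorously, with no restriction on the size of $d_x$. The main tool is an inequality for the free energy of an arbitrary cluster of spins with $S^z\neq0$. It gives such clusters a positive surface tension even when their interior is disordered or quantum critical. We derive the estimates in Sec. II and apply them in Sec. III.

\section{Implementation of the technique}

We work on an $L\times L$ torus with $L$ even and $N=L^2$. Unless stated otherwise, $o(1)$ refers to $L\to\infty$. As in Refs. \cite{Oitmaa,Yang}, we use that every $n_j=(S_j^z)^2$ commutes with $\mathcal H$. A site is occupied if $n_j=1$ and vacant otherwise.

The operator $(S^x)^2$ equals $1$ on $|0\rangle$ and $(1+\sigma^x)/2$ on the doublet $|\pm1\rangle$. We add the constant $Nd_x$ to $\mathcal H$ and, if $d_x<0$, reverse $\sigma^x$ by a rotation about $z$. In the sector with occupied set $A$, the Hamiltonian is then $\Delta|A|+\mathcal H_A$, where
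\begin{equation}
\mathcal H_A=-\sum_{\langle ij\rangle\subset A}\sigma_i^z\sigma_j^z-\sum_{j\in A}\left(\Gamma\sigma_j^x+h\sigma_j^z\right),\qquad \Gamma=\frac{|d_x|}{2},\qquad \Delta=d_z+\frac{d_x}{2}.
\end{equation}
Thus
\begin{equation}
Z=\sum_A e^{\beta[F(A)-\Delta|A|]},\qquad F(A)=t\ln \mathrm{Tr}\,e^{-\beta\mathcal H_A}.  \label{Z}
\end{equation}
The pressure $p=\lim(t/N)\ln Z$ is convex in $\Delta$ and $h$. At $h=0$ we define
\begin{equation}
q=-\frac{\partial p}{\partial\Delta},\qquad m=\frac{\partial p}{\partial h}\Big|_{h=0^+},\qquad \chi=\limsup_{h\to0}\frac{2[p(h)-p(0)]}{h^2}.
\end{equation}

The fully occupied sector is the transverse Ising model. We write $P_L$ for its pressure and $P=\lim P_L$. The value of $P$ at $t=h=0$ is $P_0(\Gamma)$, so $-P_0$ is the ground-state energy per site. The right derivative of $P$ in $h$ is $M(t,h)$, and $\mu(\Gamma)=M(0,0)$.

It is known that $\mu>0$ for $\Gamma<\Gamma_c$ and $\mu=0$ for $\Gamma\geq\Gamma_c$, and that $\mu$ vanishes continuously at $\Gamma_c$ \cite{BG,Bjornberg}. Simulations give $\Gamma_c=3.04438(2)$ \cite{BD}. The Simon-Lieb inequality \cite{Lieb}, applied to a single spin of susceptibility $1/\Gamma$, gives the usual mean-field bound $\Gamma_c\leq4$.

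We call $\Gamma$ \emph{regular} if $\Gamma=0$ or $P_0$ is differentiable at $\Gamma$. Since $P_0$ is convex, all but countably many values are regular.

Two standard facts will be used throughout. First, the Trotter formula with $\nu$ time slices turns $\mathcal H_A$ into a classical Ising ferromagnet \cite{Suzuki}. Classical correlation inequalities, such as those of Griffiths, therefore apply for $h\geq0$.

Second, the Trotter measure of the full model has ferromagnetic nearest-neighbor couplings between the spin histories. It is thus reflection positive through sites and through bonds, and the joint law of the $S_j^z$ obeys the chessboard estimate \cite{FILS}. For a tiling by equal squares, with an even number in each direction, and events $\mathcal E_a$ on distinct squares,
\begin{equation}
\mathrm{Prob}\Big(\bigcap_a\mathcal E_a\Big)\leq\prod_a z(\mathcal E_a).  \label{chess}
\end{equation}
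Here $z(\mathcal E)$ is the probability that the reflected copies of $\mathcal E$ occur on all the squares, raised to the inverse of the number of squares.

\subsection{The Occupied Cluster}

For a set $B$ of bonds, let $Z_B$ be the transverse Ising partition function on the torus with only these bonds present. Put $G(B)=t\ln(Z_B/Z_\emptyset)$. If $B_A$ is the set of bonds with both ends in $A$, then
\begin{equation}
F(A)=F_1|A|+G(B_A),\qquad F_1=t\ln\left[2\cosh\left(\beta\sqrt{\Gamma^2+h^2}\right)\right].
\end{equation}
Adding a bond $ij$ to $B$ increases $G$ by $\int_0^1\langle\sigma_i^z\sigma_j^z\rangle\,dJ_{ij}$. By the Griffiths inequalities, this increment is nondecreasing in $B$.

Order the $2N$ bonds, and let $g_b$ be the increment of $b$ when all earlier bonds are present. Then $G(B)\leq\sum_{b\in B}g_b$, and the sum over all bonds is $N(P_L-F_1)$. Now average this inequality over the images of $B$ under translations and rotations, as in the proof of Shearer's lemma \cite{Shearer}. The left side is unchanged and all bonds are covered equally often, so $G(B)\leq|B|(P_L-F_1)/2$.

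Let $\partial A$ be the set of bonds with exactly one end in $A$. Since $2|B_A|+|\partial A|=4|A|$, we obtain
\begin{equation}
F(A)\leq P_L|A|-\tau_L|\partial A|,\qquad \tau_L=\frac{P_L-F_1}{4}.  \label{surface}
\end{equation}
This holds for all $\Gamma$, all $h\geq0$ and, by continuity, at $t=0$.

Each $g_b$ is at least the increment of an isolated bond. At $h=0$ a pair of spins has ground-state energy $-\sqrt{1+4\Gamma^2}$. Hence
\begin{equation}
P_0-\Gamma\geq2\left(\sqrt{1+4\Gamma^2}-2\Gamma\right)>0,  \label{pair}
\end{equation}
and the same bound holds for finite $L$.

The empty and full sectors give $Z\geq\max\{1,e^{\beta(P_L-\Delta)N}\}\geq e^{\beta(P_L-\Delta)|A|}$. Therefore, for every $\Delta$,
\begin{equation}
\mathrm{Prob}(A)\leq x^{|\partial A|},\qquad x=e^{-\beta\tau_L}.  \label{probA}
\end{equation}
At $h=0$ we define
\begin{equation}
\varepsilon=\lim_{L\to\infty}x^4=2\cosh(\beta\Gamma)e^{-\beta P}\leq2e^{-\beta(P_0-\Gamma)},\qquad
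t_1=\frac{P_0-\Gamma}{8}\geq\frac{\sqrt{1+d_x^2}-|d_x|}{4}.  \label{eps}
\end{equation}
For $t\leq t_1$ we have $\varepsilon\leq2e^{-8}<6^{-4}$. So $x\leq1/6$ for large $L$ and small $h$.

\subsection{The Contours}

A \emph{contour} is a simple closed curve of the dual lattice that crosses only bonds of $\partial A$. The dual of $\partial A$ has even degrees, so it is an edge-disjoint union of contours. If $n_i\neq n_j$, a path from $i$ to $j$ crosses one of them an odd number of times. This contour either winds around the torus or surrounds one of the two sites.

We apply Eq. (\ref{chess}) to unit plaquettes. An occupation pattern with two sides in $\partial A$, reflected over the torus, gives a single set with $|\partial A|=N$. By Eq. (\ref{probA}) it has $z\leq x$. Likewise, a pattern with four such sides has $z\leq x^2$.

A given contour of length $k$ visits $k$ plaquettes and fixes two sides of each. The remaining two sides are both in $\partial A$ or both outside it. These choices and the value of one $n_j$ determine all $k$ patterns. The contour therefore occurs with probability at most $2y^k$, where $y=x+x^2$.

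For $x\leq1/6$ we have $3y<1$, so winding contours have total probability $o(1)$. A contour of length $k$ surrounding $i$ crosses one of the first $k/2-1$ bonds to the right of $i$. Hence there are at most $a_k=(k/2-1)3^{k-2}$ of them. Using $y\leq7x/6\leq7/36$, we get
\begin{equation}
\mathrm{Prob}(i\text{ is surrounded})\leq2\sum_{k=4,6,\dots}a_ky^k=\frac{18y^4}{(1-9y^2)^2}\leq77x^4.  \label{peierls}
\end{equation}

\subsection{The Ising Magnetization}

Next we show that, for $h\geq0$,
\begin{equation}
0\leq M(0,h)-M(t,h)\leq e^{-\beta h/2}.  \label{MM}
\end{equation}
By convexity it is enough to prove this on a finite torus for $h>0$.

For the lower bound we use the four-replica method of Ellis and Monroe \cite{EM}. At fixed time step, the Trotter graph at temperature $t/2$ is a double cover of the one at $t$. (Other inequalities for covers are found in Ref. \cite{covers}.) At each vertex of the smaller graph, let $u,v$ be the sum and difference of the spins of two independent copies. Let $u',v'$ be the sum and difference of the two spins of the cover above that vertex. Put
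\begin{equation}
\alpha_1=u'+u,\qquad\alpha_2=u'-u,\qquad\alpha_3=v+v',\qquad\alpha_4=v-v'.
\end{equation}
A bond $ij$ contributes a positive multiple of $u_iu_j+u_i'u_j'+v_iv_j\pm v_i'v_j'$ to the exponent of the joint weight. The minus sign occurs where the two sheets are exchanged. For either sign, this is a polynomial in the $\alpha$'s with nonnegative coefficients. The field contributes a positive multiple of $\alpha_1$.

The uniform measure on the four spins is invariant under $(u,u')\to(-u,-u')$, under $(v,v')\to(-v,-v')$, and under exchange of primed and unprimed variables. A monomial in the $\alpha$'s thus has zero mean unless its four exponents have equal parity. In that case it is nonnegative, because $u^2+v^2=u'^2+v'^2=4$ gives $\alpha_1\alpha_2\alpha_3\alpha_4=(u'^2-u^2)^2$.

Expanding the weight, we find $\langle\alpha_2\rangle\geq0$. So halving the temperature does not lower the magnetization, and iteration gives the lower bound.

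The upper bound expresses the familiar exponential clustering in a field \cite{FR}, and we give a direct proof. Consider a classical ferromagnet whose dimensionless fields are all $0$ or $a$. Put $T=\tanh a$ and $w=1/(1+T)$, and let a prime indicate that certain bonds are deleted. Suppose that every path from $i$ to an end of a deleted bond visits at least $k$ distinct sites carrying a field. We claim that
\begin{equation}
\langle\sigma_i\rangle'\geq(1-w^k)\langle\sigma_i\rangle.  \label{screen}
\end{equation}

We use induction on the total number of bonds and fields. The case $k=0$ is trivial, so let $k\geq1$. If $i$ carries a field, let $s'\leq s$ be its two magnetizations with that field removed. They satisfy Eq. (\ref{screen}) with $k-1$. Since $\langle\sigma_i\rangle=(s+T)/(1+Ts)$,
\begin{equation}
\frac{\langle\sigma_i\rangle'}{\langle\sigma_i\rangle}\geq\frac{s'+T}{s+T}\geq1-\frac{w^{k-1}s}{s+T}\geq1-w^k.
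\end{equation}
If $i$ carries no field, none of its bonds is deleted. If it has no bonds, both magnetizations vanish. Otherwise take a bond $ij$ of coupling $K$, and write
\begin{equation}
\langle\sigma_i\rangle=\frac{\langle\sigma_i\rangle_0+\tanh K\,\langle\sigma_j\rangle_0}{1+\tanh K\,\langle\sigma_i\sigma_j\rangle_0},
\end{equation}
where the subscript means that $ij$ is removed. Both $i$ and $j$ then satisfy the hypothesis with the same $k$, and the primed denominator is the smaller one. This proves Eq. (\ref{screen}).

Now take the Trotter graph with time step $\beta/\nu$ at a large multiple of $\beta$. Delete the time bonds that isolate a slab of $\nu-1$ slices centered at $i$. This slab is also a subgraph of the Trotter graph at $\beta$, so its magnetization is a lower bound for the one at $\beta$. We may take $k=\nu/2$ and $a=\beta h/\nu$, for which $w^k\to e^{-\beta h/2}$. This completes the proof of Eq. (\ref{MM}).

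\subsection{The Block Spins}

In this subsection $\Gamma<\Gamma_c$ is regular. Let $\mathcal H_I$ be the transverse Ising Hamiltonian of the torus at $h=0$, with ground-state energy $E_0$. Let $\rho$ be the thermal law of its spins $\sigma_j=\sigma_j^z$. We write $\sigma_j^{(r)}$ for the mean of $\sigma$ over the square that contains $j$, in a tiling of side $r$.

We first turn operator inequalities into probability bounds, by an exponential conjugation of Combes-Thomas type \cite{CT}. Let $U(\sigma)$ change by at most $4$ under a spin flip. Let $0<\lambda,\eta\leq1$ and $c=(8\Gamma+4)^{-1/2}$. For $t$ below a threshold that depends only on $\lambda$, $\eta$ and $\Gamma$,
\begin{equation}
\mathcal H_I-E_0\geq\lambda(U-uN)\quad\Longrightarrow\quad\rho\left[U\geq(u+2\eta)N\right]\leq2e^{-c\eta\sqrt{\lambda\eta}\,N}.  \label{conc}
\end{equation}

To see this, let $\psi$ be a normalized eigenvector with energy $E\leq E_0+\lambda\eta N/2$. Then $\phi=e^{\theta U/2}\psi$ is an eigenvector of $e^{\theta U/2}\mathcal H_Ie^{-\theta U/2}$. The Hermitian part of this operator differs from $\mathcal H_I$ by at most $\Gamma N(\cosh2\theta-1)$ in norm. For $0\leq\theta\leq\theta_0=c\sqrt{\lambda\eta}$, this is at most $\lambda\eta N/2$.

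The mean energy of $\phi$ is thus at most $E_0+\lambda\eta N$, and the hypothesis gives
\begin{equation}
\frac{d}{d\theta}\ln\langle\psi|e^{\theta U}|\psi\rangle=\frac{\langle\phi|U|\phi\rangle}{\langle\phi|\phi\rangle}\leq(u+\eta)N.
\end{equation}
After integration, Markov's inequality bounds the probability in $\psi$ by $e^{-\theta_0\eta N}$. The remaining eigenvectors have total thermal weight at most $2^Ne^{-\beta\lambda\eta N/2}$, which is smaller still at low $t$. This proves Eq. (\ref{conc}).

The first application shows that small blocks are magnetized. Fix an integer $\ell$ and $0<\delta<1$, and let $W=\sum_j(\sigma_j^{(\ell)})^2$. Let $\langle\cdot\rangle'$ and $\langle\cdot\rangle$ be the $t\to0$ states of $\mathcal H_I+\lambda W$ and $\mathcal H_I-\lambda W-\lambda\sum_j\sigma_j$, respectively.

Every coupling of the second system is at least the modulus of the corresponding coupling of the first. Under this condition Lebowitz's inequality \cite{Lebowitz} reads
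\begin{equation}
D_{jk}\equiv\langle\sigma_j\sigma_k\rangle-\langle\sigma_j\sigma_k\rangle'\geq\left|\langle\sigma_i\sigma_j\rangle\langle\sigma_i\sigma_k\rangle'-\langle\sigma_i\sigma_j\rangle'\langle\sigma_i\sigma_k\rangle\right|,
\end{equation}
and it implies
\begin{equation}
\langle\sigma_i\sigma_j\rangle D_{ik}\leq D_{ij}+D_{jk}.  \label{chain}
\end{equation}

Let $L\to\infty$ and then $\lambda\to0$. Both ground-state energies per site are concave in the exchange $J$ and converge to $-JP_0(\Gamma/J)$. By regularity this limit is differentiable at $J=1$, so the two mean bond correlations have the same limit. Since $D_{jk}$ is nonnegative and $\ell$-periodic, it tends to zero on every bond.

The Griffiths inequalities also give $\langle\sigma_i\sigma_j\rangle\geq\langle\sigma_i\rangle\langle\sigma_j\rangle\geq\mu^2-o(1)$. Induction along a path in Eq. (\ref{chain}) then gives $D_{ij}\to0$ for all $i,j$ in the same block. So for some $\lambda=\lambda(\ell,\delta)$ and all large $L$, we have $\langle W\rangle'\geq(\mu^2-\delta)N$. Consequently
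\begin{equation}
\mathcal H_I+\lambda W\geq\langle\mathcal H_I\rangle'+\lambda\langle W\rangle'\geq E_0+\lambda(\mu^2-\delta)N.
\end{equation}
Equation (\ref{conc}) with $U=-W$ and $\eta=\delta$ now yields, at low $t$,
\begin{equation}
\rho\left[W\leq(\mu^2-3\delta)N\right]\leq2e^{-c_1N},\qquad c_1=c_1(\ell,\delta,\Gamma)>0.  \label{small}
\end{equation}

The second application shows that block spins change little from one scale to the next. Gaussian domination \cite{DLS} states that, for a function $f$ of zero sum,
\begin{equation}
\mathcal H_I-(f,\sigma)\geq E_0-\tfrac12\left(f,(-\nabla^2)^{-1}f\right),  \label{GD}
\end{equation}
where $\nabla^2$ is the lattice Laplacian. The quantity $U_r=\sum_j|\sigma_j^{(r)}-\sigma_j^{(2r)}|$ is the maximum of $(f,\sigma)$ over $2^{N/r^2}$ functions $f=s-s^{(2r)}$, with $s=\pm1$ constant on the $r$-squares.

Each such $f$ satisfies $|f|\leq2$ and $(f,f)\leq N$, and has zero sum on every $2r$-square. The Neumann gap of this square is $4\sin^2(\pi/4r)\geq r^{-2}$, so $(f,(-\nabla^2)^{-1}f)\leq r^2N$. Applied to $\lambda f$, Eq. (\ref{GD}) gives the hypothesis of Eq. (\ref{conc}) with $U=(f,\sigma)$, $u=\eta=r^{-1/4}$ and $\lambda=\eta/r^2$. If $c\sqrt r\geq2\ln2$, summing over $s$ gives, at low $t$,
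\begin{equation}
\rho\left[U_r\geq3r^{-1/4}N\right]\leq2\exp\left(-\tfrac12c\,r^{-3/2}N\right).  \label{scales}
\end{equation}

\section{Results}

We begin with the ground state. By Eq. (\ref{surface}), the lowest energy in the sector $A$ is at least $(\Delta-P_L)|A|+\tau_L|\partial A|$, with equality for the empty and full lattices. By Eq. (\ref{pair}), $\tau_L>0$. Partially occupied sectors are therefore never optimal, and $p=\max\{0,P-\Delta\}$ at $t=0$.

\medskip\noindent\textbf{Result 1.} \textit{At $t=0$, the quadrupole moment jumps from $1$ to $0$ as $d_z$ increases through
\begin{equation}
d_z=P_0(|d_x|/2)-d_x/2.  \label{line0}
\end{equation}
Below this line $m=\mu(|d_x|/2)$, and above it $m=0$.}\medskip

Thus two lines of continuous transitions, $d_x=\pm2\Gamma_c$, end on the line (\ref{line0}) at quantum critical end points. The case $d_z=0$ recovers Ref. \cite{Oitmaa}, and $d_x=0$ gives the classical value $d_z=2$. We now turn to positive temperatures, with $\varepsilon$ and $t_1$ given by Eq. (\ref{eps}).

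\medskip\noindent\textbf{Result 2.} \textit{For every $d_x$ and every $0<t\leq t_1$ there is a unique $\Delta^*(t,\Gamma)$ such that
\begin{equation}
q\geq1-90\varepsilon\quad\text{for }\Delta<\Delta^*,\qquad q\leq90\varepsilon\quad\text{for }\Delta>\Delta^*.
\end{equation}
The jump of $q$ thus exceeds $0.86$. Its position satisfies
\begin{equation}
|\Delta^*(t,\Gamma)-P(t,\Gamma)|\leq18\,t\,\varepsilon.  \label{location}
\end{equation}
For all $\Delta>\Delta^*$ we have $m=0$ and $\chi\leq C/t$, with an absolute constant $C$.}\medskip

Where $p$ is differentiable in $\Delta$, the density $|A|/N$ converges in probability to $q$. Averaging $\mathrm{Prob}(n_i\neq n_j)$ over $i,j$ and using Eq. (\ref{peierls}), we get $q(1-q)\leq77\varepsilon$. This excludes the interval $[90\varepsilon,1-90\varepsilon]$. Since $q$ decreases from $1$ to $0$, it jumps over this interval at exactly one point. By convexity, the bounds extend to one-sided derivatives at the other points.

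To locate the jump, set $\Delta=P_L$. Equation (\ref{surface}) gives $Z\leq\sum_Ax^{|\partial A|}\leq2\prod_\gamma(1+x^{|\gamma|})$, where $\gamma$ runs over the simple closed dual curves. Hence
\begin{equation}
\beta\,p(\Delta=P)\leq\sum_ka_k\varepsilon^{k/4}\leq16\varepsilon.
\end{equation}
We also have $p(\Delta^*)\geq\max\{0,P-\Delta^*\}$. Integrating $q$ between $\Delta^*$ and $P$ gives, in either order of the two points, $p(P)\geq(1-90\varepsilon)|\Delta^*-P|$. This proves Eq. (\ref{location}).

Now let $\Delta>\Delta^*$. Let $V$ be the event that no contour winds and some vacant site is not surrounded. Convexity gives $\langle n_j\rangle\leq90\varepsilon+2h/(\Delta-\Delta^*)+o(1)$. With Eq. (\ref{peierls}), this shows that $\mathrm{Prob}(V)\geq1/2$ for large $L$, uniformly for small $h\geq0$.

On $V$, every occupied site $i$ is surrounded by a contour. If its length is $k$, the occupied cluster of $i$ has at most $k^2$ sites. Given $A$, the magnetization at $i$ is then at most $\beta hk^2$, because its derivative in $h$ is at most $\beta k^2$. Therefore
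\begin{equation}
\langle S_i^z\,|\,V\rangle\leq4\beta h\sum_kk^2a_ky^k\leq C\beta h.
\end{equation}
The partition function restricted to $V$ lies between $Z/2$ and $Z$. Integrating in $h$, we obtain $p(h)-p(0)\leq C\beta h^2/2$ for small $h$. This completes the proof.

Result 2 holds at $\Gamma=\Gamma_c$ as well, since no gap was assumed for the occupied phase. The next result decides when that phase is magnetic.

\medskip\noindent\textbf{Result 3.} \textit{(a) For all $t$ and $d_z$ we have $m\leq\mu(|d_x|/2)$. In particular, there is no ferromagnetic order for $|d_x|\geq2\Gamma_c$.}

\textit{(b) If $\Gamma<\Gamma_c$ is regular, then $m\to\mu(\Gamma)>0$ as $t\to0$, uniformly for $\Delta\leq\Delta^*(t,\Gamma)$. So at low $t$ the magnetization jumps to zero at $\Delta^*$.}

\textit{(c) For every $\Gamma<\Gamma_c$ and $\Delta<P_0(\Gamma)$, we have $m>0$ at all sufficiently low $t$.}\medskip

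For (a), the Griffiths inequalities show that filling the vacancies does not lower the magnetization. With Eq. (\ref{MM}), this gives
\begin{equation}
m\leq M(t,0)\leq\mu.  \label{upper}
\end{equation}

For (b), fix $0<\delta<\mu^2/100$. Choose $\ell$ with $19\ell^{-1/4}\leq\delta$ and $c\sqrt\ell\geq2\ln2$. Let $R$ be $\ell$ times a power of two, and let $L$ be a multiple of $4R$. Consider the overlapping squares $Q$ of side $2R$ formed by four adjacent $R$-squares. They make up four tilings of the torus.

Let $m_Q$ be the mean of $S^z$ over $Q$. We call $Q$ \emph{good} if it is empty, or if it is full and
\begin{equation}
\frac1{|Q|}\sum_{j\in Q}(\sigma_j^{(\ell)})^2>\mu^2-3\delta,\qquad
\frac1{|Q|}\sum_{j\in Q}|\sigma_j^{(r)}-\sigma_j^{(2r)}|<3r^{-1/4}\quad(r=\ell,2\ell,\dots,R),  \label{good}
\end{equation}
with $\sigma^{(2R)}=m_Q$. Otherwise $Q$ is \emph{bad}.

In a full good square, summing over $r$ shows that the mean of each $|\sigma^{(r)}-m_Q|$ is at most $\delta$. Thus $m_Q^2\geq\mu^2-5\delta$, and the mean over each quadrant is within $4\delta$ of $m_Q$. Two overlapping good squares are therefore both empty, or both full with the same sign of $m_Q$.

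We estimate each way of being bad by Eq. (\ref{chess}). If every square of a tiling is partly occupied, then $|\partial A|\geq N/4R^2$, and Eq. (\ref{probA}) gives $z\leq2^{4R^2}x$. If every square is full, the conditional law of the spins is $\rho$, and Eqs. (\ref{small}) and (\ref{scales}) apply. The values of $z$ add up to at most
\begin{equation}
\zeta=2^{4R^2}x+2e^{-4c_1R^2}+2(1+\log_2R)\,e^{-2c\sqrt R}.
\end{equation}
Since $c_1$ does not depend on $R$, we can make $\zeta$ arbitrarily small by taking first $R$ large and then $t$ small.

Among any $k$ squares, at least $k/4$ belong to one tiling, so all are bad with probability at most $\zeta^{k/4}$. Suppose that $Q$ and $Q'$ are not joined by a chain of overlapping good squares. Then one of them is bad, or a circuit of bad squares surrounds one of them or winds around the torus. The number of circuits of length $k$ around a given square grows only exponentially in $k$. For small $\zeta$ and large $L$, this event therefore has probability at most $\delta$.

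The square $Q$ is empty with probability at most $1-\langle n_j\rangle$. For $\Delta<\Delta^*$ we conclude that
\begin{equation}
\langle m_Qm_{Q'}\rangle\geq(\mu^2-5\delta)(1-90\varepsilon-\delta)-\delta-o(1)
\end{equation}
for all $Q,Q'$. Averaging gives the same bound for $\langle(N^{-1}\sum_jS_j^z)^2\rangle$. By the theorem of Koma and Tasaki \cite{KT}, the limit of this long-range order parameter is at most $m^2$.

The bound extends to $\Delta=\Delta^*$ because $m$, an infimum of continuous difference quotients, is upper semicontinuous. Since $\delta$ is arbitrary, Eq. (\ref{upper}) completes the proof of (b).

For (c), lower the exchange to a value $J<1$ such that $\Gamma/J<\Gamma_c$ is regular and $\Delta/J<P_0(\Gamma/J)$. By (b) and Eq. (\ref{location}), this model is ordered at low $t$. It remains to see that $m$ is nondecreasing in $J$. Attach a decoupled Ising history to each vacant site. The Trotter interaction is then a polynomial with nonnegative coefficients in the $n_j$ and the Ising spins, so Ginibre's inequality \cite{Ginibre} gives the monotonicity.

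For $|d_x|\geq2\Gamma_c$, the transition of Result 2 thus separates two paramagnets. We can also settle the direction of the first-order line, which Ref. \cite{Viana} obtained numerically for $d_x=0$.

\medskip\noindent\textbf{Result 4.} \textit{If $\Gamma$ is regular or $\Gamma\geq\Gamma_c$, then $[\Delta^*(t,\Gamma)-P_0(\Gamma)]/t\to0$ as $t\to0$. At fixed $d_x$, the first-order line is therefore perpendicular to the $d_z$ axis.}\medskip

By Eq. (\ref{location}), it suffices to show that $\beta(P-P_0)\to0$. The difference between the Ising pressures at temperatures $t$ and $0$ vanishes as $h\to\infty$. Integrating from $h=0$, with $h=st$, we have
\begin{equation}
\beta(P-P_0)=\int_0^\infty\left[M(0,st)-M(t,st)\right]ds.
\end{equation}
By Eq. (\ref{MM}), the integrand lies between $0$ and $e^{-s/2}$. It is also at most $M(0,st)-M(t,0)$. The first term tends to $\mu$ by right continuity. The second does too, by Eq. (\ref{upper}) together with Result 3(b) or $\mu=0$. Dominated convergence finishes the proof.

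The last result limits how far a first-order line of this kind can extend.

\medskip\noindent\textbf{Result 5.} \textit{If $d_z+d_x/2\leq t\ln2$, all zeros of $Z$ in $h$ are imaginary, whatever the value of $\Gamma$. Within this region, $\chi\to\infty$ along every sequence of parameters that converges to a point with $m>0$.}\medskip

Give each time slice its own complex field $h_k$, with $\mathrm{Re}\,h_k>0$. The Trotter partition function of one site is proportional to
\begin{equation}
e^{\beta\Delta}+\mathrm{Tr}\,X,\qquad X=\prod_{k=1}^{\nu}e^{\beta\Gamma\sigma^x/\nu}e^{h_k\sigma^z}.  \label{onesite}
\end{equation}
The form $|v_1|^2-|v_2|^2$ is preserved by $e^{\beta\Gamma\sigma^x/\nu}$. It is strictly increased by $e^{h_k\sigma^z}$ for every $v\neq0$. So $X$ has no eigenvalue of modulus one. Since $\det X=1$, its trace lies outside $[-2,2]$, and Eq. (\ref{onesite}) cannot vanish when $e^{\beta\Delta}\leq2$.

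By the Lieb-Sokal theorem \cite{LS}, ferromagnetic pair couplings preserve the absence of zeros when all fields have positive real part. Hurwitz's theorem allows $\nu\to\infty$, and $Z$ is even in $h$, so all its zeros are imaginary.

As $Z$ is entire of exponential type, $Z(h)=Z(0)\prod_k(1+h^2/b_k^2)$ with real $b_k$. It follows that $[p(h)-p(0)]/h^2$ is nonincreasing for $h>0$, and so $p(h)-p(0)\leq\chi h^2/2$. If $\chi$ stayed bounded along a subsequence, this inequality would force $m=0$ at the limit point. This proves Result 5.

For $\Gamma=0$ the zero-free condition is the known one, and Kozitsky and Holovatch \cite{KH} have a larger classical region. For $\Gamma>0$, the Suzuki-Fisher theorem \cite{SF}, applied to two spins 1/2 per site, covers the smaller region $\Delta+\Gamma\leq t\ln2$. The line of Results 2 and 3(b) has a jump in $m$ with bounded $\chi$ on its paramagnetic side. It cannot keep this character in the region $\Delta<t\ln2$.

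Finally, we compare with the ECMF diagram at $d_z=0$. There $\Delta\leq\Gamma$, while $\Delta^*\geq\Gamma+8t-18t\varepsilon>\Gamma$ for $t\leq t_1$. So this plane does not meet the first-order surface of Result 2. By Result 3, it is ferromagnetic at low temperature if $|d_x|<2\Gamma_c$, and paramagnetic at all temperatures otherwise.

Table \ref{tab} lists the special points reported in Ref. \cite{Viana}. Four of them are excluded by the rigorous bound $2\Gamma_c\leq8$. The other two are excluded once the numerical value $2\Gamma_c\simeq6.089$ \cite{BD} is accepted. On the other hand, Result 5 covers all $d_x\leq2t\ln2$. This supports the ECMF finding that there is no ordinary first-order transition for $d_x<0$.

\begin{table}[htbp]\centering
\caption{Points of the ferromagnetic frontier obtained by ECMF at $d_z=0$ \cite{Viana}, for clusters of $N_c$ sites. The last column gives the information on $\Gamma_c$ with which Result 3(a) excludes each point.\label{tab}}
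\begin{tabular}{lcccl}
\hline\hline
Point & $N_c$ & $d_x$ & $t$ & Excluded by\\ \hline
first-order quantum transition & 1 & $11.84$ & $0.001$ & $2\Gamma_c\leq8$\\
second-order quantum transition & 2 & $10.86$ & $0.001$ & $2\Gamma_c\leq8$\\
lower tricritical point & 1 & $11.93$ & $0.0002$ & $2\Gamma_c\leq8$\\
lower tricritical point & 2 & $10.73$ & $0.01$ & $2\Gamma_c\leq8$\\
upper tricritical point & 1 & $6.67$ & $0.99$ & $2\Gamma_c\simeq6.089$\\
upper tricritical point & 2 & $6.16$ & $0.94$ & $2\Gamma_c\simeq6.089$\\ \hline\hline
\end{tabular}
\end{table}

\section{Conclusions}

We have expressed the low-temperature phase diagram of the quantum BC model on the square lattice in terms of the transverse Ising model. A first-order surface exists for every transverse crystal field, and Eq. (\ref{location}) gives its position with an explicit error. Ferromagnetism is confined to $|d_x|<2\Gamma_c$ at all temperatures, and this threshold is sharp. The perpendicular first-order line found by ECMF is a property of the model and extends to $d_x\neq0$. The ECMF frontier at large positive $d_x$ is an artifact of the approximation.

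Some questions are not settled here. For $\Gamma<\Gamma_c$, Results 3(b) and 4 assume regularity, which can fail at most on a countable set. The temperature thresholds in Result 3 are not explicit. We have also neither located the multicritical points at $t>0$ nor proved that $m$ is continuous on the rest of the frontier.

\end{document}
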